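# A short proof of the classification of completely symmetric resistance forms on the stretched Sierpiński gasket

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso Ruiz, Freiberg and Kigami proved that the completely symmetric resistance forms on the stretched Sierpiński gasket are exactly the forms $a\mathcal E^*+b\mathcal D_\eta$, and they determined the domains. Here $\mathcal E^*$ is the gasket energy and $\mathcal D_\eta$ is a weighted sum of one-dimensional Dirichlet integrals. We give a short proof of their full theorem. After rescaling, the successive levels of the space behave like resistors in series, with the gasket energy as one last resistor.

## 1. Previous work and what is new

Alonso Ruiz, Kelleher and Teplyaev [2] constructed the forms with $a=0$ for special weights. The classification is due to Alonso Ruiz, Freiberg and Kigami [1, Theorem 5.7]. Later work treats the spectral theory of these forms [4], constructions on other hybrid or stretched fractals [3, 5], and harmonic embeddings [6]. I know of no proof of the classification other than the original one.

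That proof [1, §§7–11] has four stages.

1. Forms are constructed from sequences of "matching pairs" of resistances, first on a Cantor subset and then on the whole space.
2. Traces on the Cantor set and an orthogonal decomposition show that there are no other forms.
3. A nonlinear projection on sequences of matching pairs, analysed through infinite products, decides when the gasket part vanishes.
4. The domains are identified indirectly. The closure of a candidate core is shown to be another completely symmetric form, stage 2 is applied to it, and a recursion for its resistances is solved.

The new contribution here is a direct proof. Stage 3 is replaced by telescoping a triangle inequality (Lemma 1). Stage 4 is replaced by explicit approximating functions whose energies are computed exactly (Lemma 2). The Cantor set, the extension theory of compatible networks, and Dirichlet form theory are not needed. The only result we import from analysis on fractals is the classical harmonic extension on the ordinary gasket, stated as (H) below.

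Some ingredients are inherited, although all of them are proved here. Our approximating forms $E_m$ are those of [1, §7] in different coordinates, and inequality (3) corresponds to the $\Delta$–Y computation there. The check of the axioms in Proposition 4 follows [1, Theorem 7.16]. The approximation by energy minimizers in Proposition 6 is a standard device of Kigami [7].

The proof also shows that several of the hypotheses are redundant, and it gives a series formula for harmonic functions (§6).

## 2. Definitions and statement

The definitions are those of [1]. We work with quadratic forms; the bilinear statements follow by polarization.

### The space

Let $V_0=\{p_1,p_2,p_3\}$ be the vertices of an equilateral triangle, and fix $\alpha\in(0,1)$. Put
$$G_i(x)=p_i+\tfrac{1-\alpha}{2}(x-p_i),\qquad p_{ij}=G_i(p_j).$$
For $i<j$, let $e_{ij}$ be the segment from $p_{ij}$ to $p_{ji}$. The *stretched Sierpiński gasket* is the compact set $K$ satisfying
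$$K=\bigcup_iG_i(K)\cup\bigcup_{i<j}e_{ij}.$$

For a word $w$ of length $|w|=m\ge0$, write $G_w=G_{w_1}\circ\dots\circ G_{w_m}$. We call $K_w=G_w(K)$ an *$m$-cell*, the points of $G_w(V_0)$ its *corners*, and the segments $G_w(e_{ij})$ *bridges of level $m+1$*.

Let $X_m$ consist of the corners of the $m$-cells and the bridges of level at most $m$. The $m$-cells are pairwise disjoint, they cover $K\setminus X_m$, and each meets $X_m$ exactly in its corners. The sets $X_m$ increase, and the union of the bridges is dense in $K$.

### The energies

Parametrize each bridge affinely by $[0,1]$; $H^1$ functions on it are taken to be continuous. Let $\widetilde{\mathcal F}$ be the space of $u\in C(K)$ that are $H^1$ on every bridge. Let $D_k(u)$ be the sum of $\int_0^1|u'|^2$ over the bridges of level $k$. With $\lambda=5/3$, put
$$Q(u)=\sum_{i<j}(u(p_i)-u(p_j))^2,\qquad q_m(u)=\lambda^m\sum_{|w|=m}Q(u\circ G_w),\qquad d_k(u)=\lambda^{k-1}D_k(u).$$

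Let $\mathcal F^\Sigma$ be the set of $u\in C(K)$ for which the finite limit $\mathcal E^*(u)=\lim_m q_m(u)$ exists. For a positive sequence $\eta=(\eta_k)_{k\ge1}$, put $\mathcal D_\eta=\sum_kD_k/\eta_k$.

Collapsing each bridge to a point maps $K$ continuously onto the ordinary Sierpiński gasket. On pulled-back functions, $q_m$ is the usual level-$m$ graph energy. Let $\mathcal F^*$ be the space of pull-backs of continuous finite-energy functions on the gasket. Its elements are constant on every bridge, and it is stable under $u\mapsto u\circ G_i$. The classical "$\frac15$–$\frac25$ rule" ([7, Chapter 3], [8, §1.3]) gives:

**(H)** Every $f:V_0\to\mathbb R$ has an extension $Hf\in\mathcal F^*$ with $q_n(Hf)=Q(f)$ for all $n\ge0$.

### The domains

Consider the linear spaces
$$\begin{aligned}
\widetilde{\mathcal F}_m&=\{u\in\widetilde{\mathcal F}: u\text{ is constant on each $m$-cell}\},\\
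\mathcal F_m^*&=\{u\in\widetilde{\mathcal F}:u\circ G_w\in\mathcal F^*\text{ whenever }|w|=m\}.
\end{aligned}$$
They increase with $m$, and $\widetilde{\mathcal F}_m\subset\mathcal F^*_m$. Denote their unions by $\widetilde{\mathcal F}_\infty$ and $\mathcal F_\infty^*$.

- $\mathcal F_\eta$ consists of the $u\in\widetilde{\mathcal F}$ with $\mathcal D_\eta(u)<\infty$ that are pointwise limits of some $u_n\in\widetilde{\mathcal F}_\infty$ with $\mathcal D_\eta(u-u_n)\to0$.
- $\mathcal F_\eta^*$ consists of the $u\in\widetilde{\mathcal F}\cap\mathcal F^\Sigma$ with $\mathcal D_\eta(u)<\infty$ that are pointwise limits of some $u_n\in\mathcal F^*_\infty$ with $\mathcal D_\eta(u-u_n)\to0$ and $\mathcal E^*(u-u_n)\to0$.

### Completely symmetric forms

A *resistance form* on $K$ is a pair $(\mathcal E,\mathcal F)$ with the following properties.

- **(RF1)** $\mathcal F$ is a linear space of real functions on $K$ containing the constants. $\mathcal E$ is a nonnegative quadratic form on $\mathcal F$ vanishing exactly on the constants.
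- **(RF2)** $\mathcal F$ modulo constants is complete for $\mathcal E$.
- **(RF3)** $\mathcal F$ separates points.
- **(RF4)** The resistance metric $R(x,y)=\sup\{|u(x)-u(y)|^2:\mathcal E(u)\le1\}$ is finite.
- **(RF5)** If $u\in\mathcal F$, then $\bar u=(u\vee0)\wedge1\in\mathcal F$ and $\mathcal E(\bar u)\le\mathcal E(u)$.

Call a resistance form *symmetric* if it also satisfies:

- **(S1)** $\mathcal F\subset C(K)$, and $u\in\mathcal F$ if and only if $u|_{G_i(K)}\in\mathcal F|_{G_i(K)}$ for each $i$ and $u$ is $H^1$ on each $e_{ij}$.
- **(S2)** $R$ induces the Euclidean topology.
- **(S3)** $\mathcal F$ and $\mathcal E$ are invariant under the symmetries of the triangle.

It is *completely symmetric* if there are symmetric forms $(\mathcal E^{(m)},\mathcal F^{(m)})$, $m\geq0$, starting with $(\mathcal E,\mathcal F)$, and numbers $\gamma_m>0$, such that for all $m\ge1$
$$\begin{aligned}
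\mathcal F^{(m)}&=\{u\circ G_i:u\in\mathcal F^{(m-1)}\}&&(i=1,2,3),\\
\mathcal E^{(m-1)}(u)&=\frac{D_1(u)}{\gamma_m}+\sum_i\mathcal E^{(m)}(u\circ G_i)&&(u\in\mathcal F^{(m-1)}).
\end{aligned}\tag{1}$$

Call a positive sequence $\eta$ *normalized* if $\sum_k\lambda^{k-1}\eta_k=1$.

**Theorem** (Alonso Ruiz–Freiberg–Kigami).

1. *A pair $(\mathcal E,\mathcal F)$ is a completely symmetric resistance form if and only if there are $a\ge0$, $b>0$ and a normalized $\eta$ such that*
$$\mathcal F=\begin{cases}\mathcal F_\eta&\text{if }a=0,\\ \mathcal F_\eta^*&\text{if }a>0,\end{cases}\qquad \mathcal E=a\mathcal E^*+b\mathcal D_\eta\ \text{ on }\mathcal F.$$
2. *If $\eta$ is normalized, then $\mathcal F_\eta=\{u\in\mathcal F_\eta^*:\mathcal E^*(u)=0\}$. In particular, $\mathcal F_\eta\subset\mathcal F^*_\eta$.*

## 3. The series law

Think of $\sqrt{d_k}$ as the voltage drop across level $k$, and of $\sqrt{q_m}$ as the voltage remaining after level $m$. Lemma 1 says that the drops must account for the voltage. Lemma 2 says that the voltage can be divided among the levels in any proportions.

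**Lemma 1.** *For $u\in\widetilde{\mathcal F}$ and $m\ge1$,*
$$\sqrt{q_{m-1}(u)}\le\sqrt{d_m(u)}+\sqrt{q_m(u)}.\tag{2}$$
*Consequently, for all $r,s>0$,*
$$\frac{q_{m-1}(u)}{r+s}\le\frac{d_m(u)}r+\frac{q_m(u)}s.\tag{3}$$

*Proof.* First let $m=1$. Write $x_{ij}=u(p_{ij})$ and $x_i=x_{ii}=u(p_i)$. Subtracting a constant, assume $\sum_i x_i=0$. Put $y_{ij}=x_{ij}-\frac13\sum_lx_{il}$.

For three numbers, the sum of the squared differences is three times the sum of the squared deviations from the mean. Hence
$$q_0=3\sum_ix_i^2,\qquad q_1=5\sum_{i,j}y_{ij}^2.$$
Multiply the identity
$$x_i-x_j=(x_{ij}-x_{ji})+(y_{ii}-y_{ij})-(y_{jj}-y_{ji})$$
by $x_i-x_j$ and sum over $i<j$. This gives
$$q_0=\sum_{i<j}(x_i-x_j)(x_{ij}-x_{ji})+\Big[\sum_i3x_iy_{ii}-\sum_{i\ne j}(x_i-x_j)y_{ij}\Big].$$
The squares of the coefficients of the $y$'s sum to $3q_0+2q_0=5q_0$. Also $\sum_{i<j}(x_{ij}-x_{ji})^2\le d_1$. By Cauchy–Schwarz, $q_0\le\sqrt{q_0d_1}+\sqrt{q_0q_1}$, which is (2).

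For general $m$, apply this to each $u\circ G_w$ with $|w|=m-1$ and use the triangle inequality in $\ell^2$. Finally, (3) follows from (2) by Cauchy–Schwarz. ∎

**Lemma 2.** *Let $u\in\widetilde{\mathcal F}$ and $0\le m<n$. Let $c_{m+1},\dots,c_n,c_\infty$ be real numbers with sum $1$. Then there is $v\in\mathcal F_n^*$ with $v=u$ on $X_m$ and*
$$d_k(v)=\begin{cases}c_k^2\,q_m(u)&(m<k\le n),\\0&(k>n),\end{cases}\qquad q_k(v)=c_\infty^2\,q_m(u)\quad(k\ge n).$$
*If $c_\infty=0$, then $v\in\widetilde{\mathcal F}_n$.*

*Proof.* Define $v_\infty\in\mathcal F_m^*$ by $v_\infty=u$ on $X_m$ and $v_\infty\circ G_w=H(u\circ G_w|_{V_0})$ for $|w|=m$. By (H), $q_k(v_\infty)=q_m(u)$ for all $k\ge m$.

For $k>m$, define $v_k\in\widetilde{\mathcal F}_k$ as follows:

- on $X_{k-1}$ it equals $v_\infty$;
- on each $k$-cell $K_{wi}$ it is the constant $v_\infty(G_w(p_i))$;
- on each bridge of level $k$ it is affine.

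This is consistent because $K_{wi}\cap X_{k-1}=\{G_w(p_i)\}$. The increment of $v_k$ along the level-$k$ bridge $G_w(e_{ij})$ is $v_\infty(G_w(p_j))-v_\infty(G_w(p_i))$. Therefore
$$d_k(v_k)=q_{k-1}(v_\infty)=q_m(u).$$

Set $v=c_\infty v_\infty+\sum_{k=m+1}^nc_kv_k$. Then $v=u$ on $X_m$.

On a bridge of level $k>m$, the function $v_\infty$ is constant. So is every $v_j$ with $j>k$, since it equals $v_\infty$ there. So is every $v_j$ with $j<k$, since the bridge lies in a $j$-cell. This gives the formula for $d_k(v)$.

On each $n$-cell, $v-c_\infty v_\infty$ is constant. This gives the remaining assertions. ∎

## 4. The forms and their domains

A *weight* is a summable family $g=(g_1,g_2,\dots;g_\infty)$ with $g_k>0$ for finite $k$ and $g_\infty\ge0$. Weights correspond bijectively to the triples $(a,b,\eta)$ of the Theorem through
$$g_k=\frac{\lambda^{k-1}\eta_k}{b},\qquad g_\infty=\begin{cases}1/a&\text{if }a>0,\\0&\text{if }a=0.\end{cases}$$
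Indeed, $b$ is recovered from $1/b=\sum_kg_k$. Here and below, sums run over finite indices only. Note that $b\mathcal D_\eta=\sum_kd_k/g_k$.

Fix a weight and its triple. For $m\ge0$ and $u\in\widetilde{\mathcal F}$, put
$$t_m=g_\infty+\sum_{k>m}g_k,\qquad E_m^g(u)=\sum_{k=1}^m\frac{d_k(u)}{g_k}+\frac{q_m(u)}{t_m}.\tag{4}$$
The value $E_m^g(u)$ depends only on $u|_{X_m}$. Since $t_{m-1}=g_m+t_m$, it is nondecreasing in $m$ by (3). Define
$$E^g(u)=\lim_mE_m^g(u),\qquad F^g=\{u\in\widetilde{\mathcal F}:E^g(u)<\infty\}.$$
Then $F^g$ is a linear space and $E^g$ is a nonnegative quadratic form on it. We omit the superscript $g$ when it is clear.

**Proposition 3.** *We have $E=a\mathcal E^*+b\mathcal D_\eta$ on $F$, and*
$$F=\begin{cases}\{u\in\widetilde{\mathcal F}\cap\mathcal F^\Sigma:\mathcal D_\eta(u)<\infty\}&\text{if }a>0,\\[2pt] \{u\in\widetilde{\mathcal F}\cap\mathcal F^\Sigma:\mathcal D_\eta(u)<\infty,\ \mathcal E^*(u)=0\}&\text{if }a=0.\end{cases}$$
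*In particular, $\widetilde{\mathcal F}_\infty\subset F$.*

*Proof.* The sum in $E_m(u)$ increases to $b\mathcal D_\eta(u)$. If $a>0$, then $1/t_m\to a$, and both claims follow at once.

Let $a=0$, so that $t_m\to0$. If $u\in F$, then $b\mathcal D_\eta(u)\le E(u)$ and $q_m(u)\le t_mE(u)\to0$.

Conversely, suppose $\mathcal D_\eta(u)<\infty$ and $q_m(u)\to0$. Telescoping (2) and applying Cauchy–Schwarz gives
$$q_m(u)\le\Big(\sum_{k>m}\sqrt{d_k(u)}\Big)^2\le t_m\sum_{k>m}\frac{d_k(u)}{g_k}.$$
Thus $E_m(u)\le b\mathcal D_\eta(u)$ for every $m$. So $u\in F$ and $E(u)=b\mathcal D_\eta(u)$. ∎

**Proposition 4.** *$(E,F)$ is a completely symmetric resistance form.*

*Proof.* **Oscillation bounds.** Let $u\in F$ and put $\varepsilon_n=(t_0\lambda^{-n}E(u))^{1/2}$. Both $q_n(u)$ and $d_{n+1}(u)$ are at most $t_0E(u)$. So $u$ varies by at most $\varepsilon_n$ over the corners of an $n$-cell. On a bridge of level $n+1$ and length $\ell$,
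$$|u(x)-u(y)|\le\varepsilon_n\,(|x-y|/\ell)^{1/2}.\tag{5}$$

Let $|w|=m$, and let $x$ lie on a bridge of level $n+1$ contained in $K_w$. This bridge ends at a corner of an $(n+1)$-cell, and every cell shares a corner with its parent. Hence
$$|u(x)-u(G_w(p_1))|\le\varepsilon_n+\sum_{j=m}^{n+1}\varepsilon_j\le2\sum_{j\ge m}\varepsilon_j.$$
Such points $x$ are dense in $K_w$. So, with $C$ depending only on $t_0$,
$$\operatorname{osc}_{K_w}u\le C\lambda^{-|w|/2}E(u)^{1/2}.\tag{6}$$

**(RF1)–(RF5).** The case $K_w=K$ of (6) gives (RF1) and (RF4). Truncation increases neither $q_m$ nor $d_k$, which gives (RF5).

For (RF3), given $x\ne y$, choose $m$ so that no $m$-cell contains both. Then $x$ and $y$ are separated by a continuous function that is constant on each $m$-cell and piecewise affine on the remaining bridges. This function lies in $\widetilde{\mathcal F}_m\subset F$.

For (RF2), let $(u_n)$ be $E$-Cauchy with $u_n(p_1)=0$. It converges uniformly by (6), and in $H^1$ on each bridge, to some $u\in\widetilde{\mathcal F}$. For every $m$,
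$$E_m(u-u_n)=\lim_lE_m(u_l-u_n)\le\sup_{l\ge n}E(u_l-u_n).$$
Hence $u\in F$ and $E(u-u_n)\to0$.

**(S2) and (S3).** The $m$-cells and the bridges of level at most $m$ form a finite closed cover of $K$. So every $y$ close enough to $x$ lies in a member of this cover that contains $x$. By (5) and (6), $\limsup_{y\to x}R(x,y)\le C^2\lambda^{-m}$ for every $m$. The identity map $K\to(K,R)$ is therefore continuous, and it is a homeomorphism because $K$ is compact.

Property (S3) holds because every $q_m$ and $d_k$ is invariant.

**(S1) and (1).** Let $\sigma g=(g_2,g_3,\dots;g_\infty)$. From (4),
$$E_{m+1}^g(u)=\frac{D_1(u)}{g_1}+\lambda\sum_iE_m^{\sigma g}(u\circ G_i).$$
Let $m\to\infty$. We find that $u\in F^g$ if and only if each $u\circ G_i$ lies in $F^{\sigma g}$ and $u$ is $H^1$ on each $e_{ij}$.

Any three functions in $F^{\sigma g}$ can be placed on the $1$-cells and joined affinely along the $e_{ij}$. Hence $\{u\circ G_i:u\in F^g\}=F^{\sigma g}$ for each $i$, and (S1) follows.

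All of this applies to every weight. So (1) holds with
$$\mathcal E^{(m)}=\lambda^mE^{\sigma^mg},\qquad\mathcal F^{(m)}=F^{\sigma^mg},\qquad\gamma_m=\lambda^{1-m}g_m.\qquad∎$$

**Proposition 5.** *$F=\mathcal F_\eta$ if $a=0$, and $F=\mathcal F_\eta^*$ if $a>0$.*

*Proof.* Let $\mathcal C=\widetilde{\mathcal F}_\infty$ if $a=0$, and $\mathcal C=\mathcal F_\infty^*$ if $a>0$. Fix $u\in F$ and $m\geq0$. For $n>m$, apply Lemma 2 with
$$c_k=\frac{g_k}{s_n}\quad(k=m+1,\dots,n,\infty),\qquad s_n=g_{m+1}+\dots+g_n+g_\infty.$$
We obtain $v\in\mathcal C$ with $v=u$ on $X_m$ and
$$E(v)=\sum_{k=1}^m\frac{d_k(u)}{g_k}+\frac{q_m(u)}{s_n}.\tag{7}$$
As $n\to\infty$ we have $s_n\to t_m$, so the right side tends to $E_m(u)$. For each $m\ge1$ we can therefore choose $u_m\in\mathcal C$ with $u_m=u$ on $X_m$ and $E(u_m)\le E_m(u)+1/m$.

The quadratic form $T_m=E-E_m$ is nonnegative on $F$. Also $E_m(u-u_m)=0$ and $T_m(u_m)\le1/m$. Hence
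$$E(u-u_m)=T_m(u-u_m)\le2T_m(u)+2/m\longrightarrow0.$$
By (6), $u_m\to u$ uniformly. With Proposition 3, this shows that $u\in\mathcal F_\eta$ if $a=0$, and $u\in\mathcal F_\eta^*$ if $a>0$.

For $a>0$, the reverse inclusion is immediate from Proposition 3. For $a=0$, let $u\in\mathcal F_\eta$, with approximants $u_n\in\widetilde{\mathcal F}_\infty$. Then $E_m(u_n)\le E(u_n)=b\mathcal D_\eta(u_n)$. Letting $n\to\infty$ gives $E_m(u)\le b\mathcal D_\eta(u)$ for all $m$, so $u\in F$. ∎

## 5. There are no other forms

**Proposition 6.** *Every completely symmetric resistance form $(\mathcal E,\mathcal F)$ equals $(E^g,F^g)$ for some weight $g$.*

*Proof.* Take $\mathcal E^{(m)},\mathcal F^{(m)},\gamma_m$ as in (1), and put $g_k=\lambda^{k-1}\gamma_k$. Iterating (S1) and (1) shows that $u\in\mathcal F$ if and only if $u\circ G_w\in\mathcal F^{(m)}$ for all $|w|=m$ and $u$ is $H^1$ on the bridges of level at most $m$. In that case
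$$\mathcal E(u)=\sum_{k=1}^m\frac{d_k(u)}{g_k}+\sum_{|w|=m}\mathcal E^{(m)}(u\circ G_w).\tag{8}$$
In particular $\mathcal F\subset\widetilde{\mathcal F}$. Likewise $\mathcal F^{(m)}\subset\widetilde{\mathcal F}$ for every $m$.

**Finding the weight.** By (S1), $\widetilde{\mathcal F}_1\subset\mathcal F^{(m)}$, so every $f:V_0\to\mathbb R$ has an extension in $\mathcal F^{(m)}$. By (RF2), (RF4) and orthogonal projection, there is a unique extension of least energy, and it depends linearly on $f$.

Its energy is a positive definite quadratic form on the plane $\mathbb R^{V_0}/\text{constants}$. By (S3), this form is invariant under rotation by $2\pi/3$, so it is a multiple of $Q$. Define $t_m>0$ by
$$\min\{\mathcal E^{(m)}(v):v\in\mathcal F^{(m)},\ v|_{V_0}=f\}=\frac{\lambda^mQ(f)}{t_m}.\tag{9}$$

Now minimize in (1), first inside the three $1$-cells and then over the values on $X_1$. After division by $\lambda^{m-1}$, this gives the first equality in
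$$\frac{Q(f)}{t_{m-1}}=\min\Big\{\frac{d_1(u)}{g_m}+\frac{q_1(u)}{t_m}:u\in\widetilde{\mathcal F},\ u|_{V_0}=f\Big\}=\frac{Q(f)}{g_m+t_m}.$$
In the second equality, the lower bound is (3). It is attained by Lemma 2, applied between levels $0$ and $1$ with $(c_1,c_\infty)=(g_m,t_m)/(g_m+t_m)$.

Thus $t_{m-1}=g_m+t_m$. Setting $g_\infty=\lim_m t_m$, we obtain a weight $g$ whose tails in (4) are these numbers $t_m$.

**Identifying the form.** By (8) and (9), for every $u\in\widetilde{\mathcal F}$,
$$E_m^g(u)=\min\{\mathcal E(v):v\in\mathcal F,\ v=u\text{ on }X_m\}.\tag{10}$$
Hence $\mathcal F\subset F^g$.

Conversely, let $u\in F^g$, and let $u_m$ attain the minimum in (10). For $n>m$, the function $u_n-u_m$ vanishes on $X_m$. By minimality it is $\mathcal E$-orthogonal to $u_m$, so
$$\mathcal E(u_n-u_m)=E_n^g(u)-E_m^g(u).$$
Thus $(u_m)$ is Cauchy, and $u_m(p_1)=u(p_1)$ for all $m$. By (RF2) and (RF4), it converges in energy and pointwise to some $v\in\mathcal F$.

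The continuous functions $u$ and $v$ agree on the dense set $\bigcup_mX_m$. Therefore $u=v\in\mathcal F$, and $\mathcal E(u)=\lim_m\mathcal E(u_m)=E^g(u)$. ∎

**Proof of the Theorem.** By Propositions 4 and 6, the completely symmetric resistance forms are exactly the pairs $(E^g,F^g)$. Propositions 3 and 5 identify these with the pairs listed in part 1.

Applied with $(a,b)=(1,1)$ and $(a,b)=(0,1)$, Propositions 3 and 5 also give
$$\begin{aligned}
\mathcal F_\eta^*&=\{u\in\widetilde{\mathcal F}\cap\mathcal F^\Sigma:\mathcal D_\eta(u)<\infty\},\\
\mathcal F_\eta&=\{u\in\widetilde{\mathcal F}\cap\mathcal F^\Sigma:\mathcal D_\eta(u)<\infty,\ \mathcal E^*(u)=0\}.
\end{aligned}$$
This proves part 2. ∎

## 6. Two by-products

**Redundant hypotheses.** Of the properties of the forms $\mathcal E^{(m)}$, Proposition 6 uses only (RF1), (RF2), (RF4), (S1), the recursion (1), and invariance under rotation by $2\pi/3$. By Proposition 4, these already imply point separation, the Markov property (RF5), the topological condition (S2), and invariance under reflections.

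**Harmonic functions.** Let $f:V_0\to\mathbb R$, and let $v_1,v_2,\dots$ be the functions from the proof of Lemma 2 with $m=0$ and $v_\infty=Hf$. They do not depend on $g$. The extension of $f$ with least $E^g$-energy is the convex combination
$$h=\frac1{t_0}\Big(g_\infty\,Hf+\sum_{k\ge1}g_kv_k\Big).$$

Indeed, $\|v_k\|_\infty\le\|Hf\|_\infty$, so the functions in (7) with $m=0$ converge uniformly to $h$. Their energies tend to $Q(f)/t_0$. This is a lower bound for the energy of any extension of $f$, because $E\ge E_0$. They therefore form a minimizing sequence, which converges to the minimizer by the parallelogram law and (6).
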